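\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[round]{natbib}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assm}{Assumption}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\X}{\bm X}
\newcommand{\y}{\bm y}
\newcommand{\bb}{\bm\beta}
\newcommand{\e}{\bm e}
\newcommand{\ty}{\tilde{\bm y}^{(j)}}
\newcommand{\Sj}{\bm S^{(j)}}
\newcommand{\A}{\mathcal A}
\newcommand{\HO}{\mathcal H_0}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Co-sufficient resampling: exact false discovery rate control and optimal power in the linear model}
\author{Claude}
\date{Autonomous unpublished manuscript}

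\begin{document}
\maketitle

\begin{abstract}
Sengupta and Janson introduced co-sufficient weights for variable selection in the Gaussian linear model, proved that they control the familywise error rate, and left false discovery rate (FDR) control open. We show that the Benjamini--Hochberg procedure with these weights has worst-case FDR $(1+o(1))\min\{1,\alpha\log d\}$, even for $t$-tests in an orthogonal design. We then obtain finite-sample FDR control from the same $d$ resamples, for every full-rank design with $n>d$ and every importance measure, with no asymptotic loss of power under a law of large numbers. Finally, we use one resample per variable to give exact FDR control to an \emph{arbitrary} selection rule. Under conditions that do not involve the rule, this costs no asymptotic power if the rule is asymptotically valid, in either the frequentist or the posterior sense. For i.i.d.\ priors and well-conditioned designs, the result is asymptotically most powerful among all FDR-controlling procedures, outside a set of noise levels of vanishing measure.
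\end{abstract}

\section{Introduction}

\subsection{Motivation}
We observe
\[
\y\sim\mathcal N(\X\bb,\sigma^2\bm I_n),
\]
where $\X\in\mathbb R^{n\times d}$ has full column rank, $\nu:=n-d\ge1$, and $\bb,\sigma$ are unknown. The hypotheses are $H_j:\beta_j=0$. Write $\HO$ for the set of true nulls and $\mathcal S$ for its complement. A selected set $R$ has false discovery proportion $\FDP(R)=|R\cap\HO|/(|R|\vee1)$, and the FDR is its expectation.

\citet{SJ} showed that a belief in sparsity can be turned into hypothesis weights by resampling $\y$ given the sufficient statistic of each null. Their Theorems 3.1 and 3.2 establish that these \emph{co-sufficient weights} (CSW) are valid for weighted Bonferroni and Holm procedures. For the FDR they recommend the weighted Benjamini--Hochberg procedure, CSW-BH, on empirical grounds. They leave a computationally feasible exact procedure, and a version that adapts to the proportion of nulls, for future work.

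This raises three questions. Do the properties that give familywise control also keep the FDR of CSW-BH near its nominal level? Can exact FDR control be had at a similar computational cost? And how much power must be given up for it? This paper addresses all three.

\subsection{Related works}
The BH procedure \citep{BH} has FDR at most $\alpha\sum_{i\le d}1/i$ under any dependence \citep{BY}. \citet{Dob} and \citet{Lei} showed that correlated two-sided $z$-tests can push it above $\alpha$, while \citet{Wei} proved a dimension-free upper bound of order $\alpha\log(1/\alpha)$. \citet{BS} found a logarithmic inflation for positively dependent compound p-values. Our example has a different source, since all of its inflation comes from the weights.

Exact FDR control in the linear model is provided by knockoffs when $n\ge2d$ \citep{BC}, and by conditional calibration \citep{FL,LR}. The latter allows weights that depend on the sufficient statistics, but it needs accurate conditional expectations, which \citet[Appendix B]{SJ} found prohibitive. Our first procedure is closest to this work. It uses the pruning step of \citet{FL}, with a single uniform variable as in \citet{JC} and \citet{XR}. Its adaptive version follows \citet{STS}; see also \citet{IWR}.

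Our second procedure builds on the FDR estimator of \citet{LFL}. They prove that its bias is non-negative for every selection rule and study its standard error in stylized settings. We combine it with the Fourier kernel of \citet{Jin} and with added noise, a device familiar from data fission \citep{Leiner}. The benchmark for power is the Bayes rule based on local false discovery rates \citep{Mul,SC}. \citet{ALM} asked whether a procedure with finite-sample FDR control can be nearly optimal in the Bayesian linear model. They proposed model-X procedures whose optimality is conjectured from a replica calculation. We prove a fixed-design counterpart for $n>d$, with a different procedure.

\subsection{Summary of our contributions}
Theorem~\ref{thm:worst} finds the worst-case FDR of CSW-BH, including the leading constant. At any fixed level it tends to one. Theorem~\ref{thm:exact} extends the guarantee of \citet{SJ} to the FDR under the same hypothesis and with the same $d^2$ evaluations of the importance measure, and it covers null-adaptive weights. Theorem~\ref{thm:noloss} shows that this procedure asymptotically makes the discoveries of CSW-BH under a law of large numbers.

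Section~\ref{sec:audit} removes all regularity conditions on the selection rule. Theorem~\ref{thm:audit} gives exact FDR control for any rule, and Theorem~\ref{thm:free} shows that this is asymptotically free, including for the Bayes rule of an arbitrary dependent prior. Theorem~\ref{thm:opt} deduces optimality among all FDR-controlling procedures.

\section{Background: Co-sufficient weighting}
Let $\bm P$ and $\bm P_{-j}$ project onto the column spaces of $\X$ and $\X_{-j}$. Define
\[
\e_j=\frac{(\bm I-\bm P_{-j})\X_j}{\|(\bm I-\bm P_{-j})\X_j\|},\qquad
\mu_j=\frac{\e_j^T\X\bb}{\sigma},\qquad
\hat\sigma^2=\frac{\|(\bm I-\bm P)\y\|^2}{\nu},\qquad
T_j=\frac{\e_j^T\y}{\hat\sigma}.
\]
Thus $T_j$ is the $t$-statistic, and its noncentrality $\mu_j$ vanishes exactly when $\beta_j$ does. Let $\Lambda$ be the largest eigenvalue of $(\e_i^T\e_j)_{ij}$, the correlation matrix of the least squares estimates. It is at most the condition number of $\X^T\X$.

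Under $H_j$, the statistic $\Sj=(\X_{-j}^T\y,\|(\bm I-\bm P_{-j})\y\|^2)$ is sufficient, and given $\Sj$ the vector $(\bm I-\bm P_{-j})\y$ is uniform on a sphere. A \emph{co-sufficient resample} $\ty$ is an independent draw of $\y$ from this conditional law.

\begin{assm}\label{assm:p}
Under $H_j$, the p-value $p_j=p_j(\y)$ is super-uniform and independent of $\Sj$.
\end{assm}

This holds for the $t$-test and for the $\ell$-test recommended by \citet{SJ}. Given non-negative importance measures $\A_j$, their weight $\hat w_j$ is the average of $\A_j(\ty)/\sum_i\A_i(\ty)$ over $B$ resamples, with $0/0=0$. They recommend $B=1$; we write $B=\infty$ for the conditional expectation. Their Theorem 3.1 states that, under Assumption~\ref{assm:p},
\begin{equation}\label{eq:valid}
\hat w_j\text{ is independent of }p_j\text{ for each }j\in\HO,\qquad\text{and}\qquad \sum_{j\in\HO}\E\hat w_j\le1 .
\end{equation}
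CSW-BH finds the largest $r$ for which at least $r$ indices satisfy $p_j\le\alpha r\hat w_j$, and rejects those indices. If the p-values or importance measures are randomized, we treat their seed as part of the response and redraw it for each resample.

\section{Exact FDR control with co-sufficient weights}
\subsection{The worst case of CSW-BH}
\citet{SJ} attribute the good empirical behavior of CSW-BH to \eqref{eq:valid}. Our first result, proved in Appendix~\ref{app:worst}, shows that \eqref{eq:valid} alone gives no more protection than the bound for arbitrary dependence.

\begin{theorem}\label{thm:worst}
Under Assumption~\ref{assm:p}, CSW-BH has $\FDR\le\alpha\sum_{i=1}^d1/i$. Conversely, let $d\to\infty$, and let $\alpha=\alpha_d\in(0,1)$ satisfy $\log(1/\alpha)=o(\log d)$. Take $n=2d$, $\X^T\X=\bm I_d$, $\bb=\bm0$, $\sigma=1$ and two-sided $t$-test p-values. There are deterministic importance measures, with $\A_j$ depending only on $\X_{-j}^T\y$, such that for every $B\in\{1,2,\dots,\infty\}$,
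\[
\FDR\ge(1-o(1))\min\{1,\alpha\log d\}.
\]
\end{theorem}

Unweighted BH is valid in this design \citep{BY}. The importance measures in the proof are adversarial, so the theorem does not show that the LASSO-based weights of \citet{SJ} fail.

\subsection{Reusing the resamples}
The difficulty in bounding the FDR is that the number of rejections depends on $p_j$. We replace it by a count computed from $\ty$, on which all $d$ importance measures have already been evaluated. Fix $\lambda\in[0,1)$, and for a response $\bm v$ put
\[
D(\bm v)=\frac1{1-\lambda}\sum_{i=1}^d\A_i(\bm v)\,\I\{p_i(\bm v)\ge\lambda\},\qquad a_i(\bm v)=\frac{\A_i(\bm v)}{D(\bm v)},
\]
with $a_i=0$ when $D=0$. For $\lambda=0$, the weights in Algorithm~\ref{alg:rbh} are those of \citet{SJ}. For $\lambda>0$, variables with small p-values drop out of the normalization, so that strong signals do not use up the weight budget.

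\begin{algorithm}[ht]
\caption{CSW-rBH (resampled BH)}\label{alg:rbh}
\textbf{Input:} p-values, importance measure $\A$, $\lambda\in[0,1)$, level $\alpha$.\\
\For{$j$ in $1$ to $d$}{
Draw co-sufficient resamples $\ty$ until $p_j(\ty)\ge\lambda$. Set $\hat w_j=a_j(\ty)$.\\
Let $r_j$ be the largest $r\in[1:d]$ with $1+\#\{i\ne j:p_i(\ty)\le\alpha r\,a_i(\ty)\}\ge r$.}
Set $\mathcal C=\{j:p_j(\y)\le\alpha r_j\hat w_j\}$ and draw $U\sim\mathrm{Unif}(0,1)$.\\
Let $K$ be the largest integer $r\ge0$ with $\#\{j\in\mathcal C:Ur_j\le r\}\ge r$.\\
Return $\hat R=\{j\in\mathcal C:Ur_j\le K\}$.
\end{algorithm}

\begin{theorem}\label{thm:exact}
Under Assumption~\ref{assm:p}, for every $\X$ with $n>d$, every $\A$ and every $\lambda\in[0,1)$, the weights in Algorithm~\ref{alg:rbh} satisfy \eqref{eq:valid}, and its output has $\FDR\le\alpha$.
\end{theorem}

\begin{proof}
Let $j\in\HO$. The pair $(\hat w_j,r_j)$ is conditionally independent of $\y$ given $\Sj$, so it is independent of $p_j$. The density of $\ty$ with respect to the law of $\y\mid\Sj$ is at most $\I\{p_j\ge\lambda\}/(1-\lambda)$. Hence
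\[
\sum_{j\in\HO}\E\hat w_j\le\E\sum_{j\in\HO}\frac{a_j(\y)\,\I\{p_j(\y)\ge\lambda\}}{1-\lambda}\le1 .
\]

By maximality, $|\hat R|=K$. Now fix everything except $U$, and let $j\in\mathcal C$. Since $K$ is non-increasing in $U$, the values of $U$ for which $j\in\hat R$ form an interval with endpoints $0$ and some $u$. Throughout this interval $K\ge ur_j$. The expectation of $\I\{j\in\hat R\}/(K\vee1)$ over $U$ is therefore at most $1/r_j$, and
\[
\FDR\le\sum_{j\in\HO}\E\frac{\I\{p_j\le\alpha r_j\hat w_j\}}{r_j}\le\alpha\sum_{j\in\HO}\E\hat w_j\le\alpha.\qedhere
\]
\end{proof}

No conditional expectation is estimated. The only substantial work beyond CSW-BH is to compute the p-values of each resample. For $t$-tests this costs $O(nd)$ operations per resample.

\subsection{Power}
Algorithm~\ref{alg:rbh} is useful only if the $r_j$ are close to the actual number of rejections. This follows from a law of large numbers of the kind used to study BH \citep{GW}. The proof is in Appendix~\ref{app:noloss}.

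\begin{theorem}\label{thm:noloss}
Let $d\to\infty$ with $\alpha,\lambda$ fixed, let Assumption~\ref{assm:p} hold, and let each $\A_j$ be a deterministic function of $\Sj$. Suppose that:
\begin{enumerate}[label=(\alph*),nosep]
\item $\lim_{M\to\infty}\limsup_d\,d^{-1}\#\{j:|\mu_j|>M\}=0$;
\item after rescaling $\A$ by constants, $D(\y)/d\to1$ and $d^{-1}\#\{j:p_j\le\alpha x\A_j(\y)\}\to G(x)$ in probability for each $x>0$;
\item $G$ is continuous and, for some $x^*>0$, $G(x)>x$ on $(0,x^*)$ and $G(x)<x$ on $(x^*,\infty)$.
\end{enumerate}
Let $R^{\rm BH}$ be the output of weighted BH with the weights of Algorithm~\ref{alg:rbh}. Then $|\hat R|/d\to x^*$ and $|\hat R\,\triangle\,R^{\rm BH}|/d\to0$ in probability.
\end{theorem}

For $\lambda=0$, $R^{\rm BH}$ is CSW-BH. Together with Theorem~\ref{thm:exact}, this proves that CSW-BH has $\limsup\FDR\le\alpha$ under (a)--(c).

\section{Exact FDR control for any selection rule}\label{sec:audit}
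Condition (b) is hard to check for a procedure built from cross-validated LASSO fits, and there is no reason to expect weighted BH to be optimal. We therefore turn to an arbitrary \emph{rule} $R$, meaning any measurable, possibly randomized, map from responses to subsets of $[1:d]$.

\subsection{The co-sufficient audit}
\citet{LFL} estimate the FDR of a rule by summing the conditional null expectations of $\I\{j\in R\}/|R|$, each multiplied by $\I\{p_j>\lambda\}/(1-\lambda)$. Two changes make such an estimate accurate for every rule.

First, we remove the bias due to moderate signals. For a parameter $m\ge2$, we replace the multiplier by $h(T_j)$, where $h$ is the kernel of \citet{Jin}:
\begin{equation}\label{eq:h}
h(x)=\int_{-1}^1(1-|v|)\,m^{v^2/2}\cos\big(vx\sqrt{\log m}\big)\,dv .
\end{equation}

Second, for a parameter $\tau\in(0,1]$, we run the rule on a \emph{jittered} response
\[
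J(\bm v)=(\bm I-\bm P)\bm v+(1+\tau^2)^{-1/2}\bm P(\bm v+\tau\hat\sigma\bm z),\qquad\bm z\sim\mathcal N(\bm0,\bm I_n).
\]
There is a range of $\tau$ in which the jitter barely changes the law of the data, yet smooths every rule enough for the estimate to concentrate.

For a set $R$, write $f_{jk}(R)=\I\{j\in R,\ |R|\ge k\}/(|R|\vee1)$. With an absolute constant $C_0$ and $d\ge3$, put
\[
k_0=\frac{C_0m^{13}\Lambda\log d}{\tau^2},\qquad\mathcal K=\{k_0,2k_0,4k_0,\dots\}\cap(0,d].
\]
Algorithm~\ref{alg:audit} calls the rule $2d+1$ times, each time with fresh randomness. Its resamples are the co-sufficient resamples for known variance, with $\hat\sigma$ plugged in.

\begin{algorithm}[ht]
\caption{Co-sufficient audit}\label{alg:audit}
\textbf{Input:} rule $R$, parameters $\tau$ and $m$, level $\alpha$.\\
If $\nu<C_0m^7\log^2d$ or $\mathcal K=\emptyset$, return $\emptyset$.\\
For $j\in[1:d]$, draw $\xi_j\sim\mathcal N(0,1)$ and set $R_j=R\big(J(\y+\hat\sigma(\xi_j-T_j)\e_j)\big)$.\\
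For $k\in\mathcal K$, set $\hat W_k=\sum_jf_{jk}(R_j)$, $\hat F_k=\sum_jh(T_j)f_{jk}(R_j)$, and
$g_k=\I\{\hat W_k\le m\}\,(\alpha-1/m)_+\big/\max\{\alpha,\hat F_k+1/m\}$.\\
Draw $d$ copies of $R(J(\y))$, and let $\hat\pi_k$ be the fraction of them with size at least $k$. Choose $\hat k\in\mathcal K$ to maximize $g_k\hat\pi_k$.\\
Draw $R^\circ=R(J(\y))$. If $|R^\circ|\ge\hat k$, return $\hat R=R^\circ$ with probability $g_{\hat k}$. In all other cases return $\hat R=\emptyset$.
\end{algorithm}

\begin{theorem}\label{thm:audit}
There is an absolute constant $C_0$ such that Algorithm~\ref{alg:audit} has $\FDR\le\alpha$ for every rule $R$, all $\X,\bb,\sigma$, and all $\tau\in(0,1]$ and $m\ge2$.
\end{theorem}

The proof is in Appendix~\ref{app:audit}.

\subsection{The audit costs no asymptotic power}
To treat frequentist and Bayesian rules together, we draw $\bb$ from a prior, which may be a point mass. The prior is used only to evaluate power.

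\begin{assm}\label{assm:asy}
As $d\to\infty$ with $\alpha$ fixed, $\bb$ is drawn from a prior on vectors with at most $s=s_d\le d$ non-zero entries, and:
\begin{enumerate}[label=(\alph*),nosep]
\item $\nu/\log^2d\to\infty$;
\item $s\big/\big\{\Lambda\log d\,\big(1+\E\|\X\bb\|/\sigma+\sqrt{d/\nu}\big)\big\}\to\infty$;
\item $\E\,\#\{j:0<|\mu_j|\le\eta_d\}=o(s)$ whenever $\eta_d\to0$.
\end{enumerate}
\end{assm}

For example, if $\nu\gtrsim d$, $\Lambda=O(1)$ and $\|\X\bb\|^2/\sigma^2=O(s\log d)$, then (b) holds as soon as $s/\log^3d\to\infty$. Under (a) and (b) we can choose $\tau$ and $m$ so that
\begin{equation}\label{eq:tuning}
\Delta:=\tau^2\big(\E\|\X\bb\|/\sigma+\sqrt{d/\nu}\big)\to0,\quad m\to\infty,\quad k_0=o(s),\quad m^7\log^2d=o(\nu).
\end{equation}
If $\nu\gtrsim d$, $\Lambda=O(1)$ and $\E\|\X\bb\|/\sigma=O(\sqrt d)$, then $\tau=d^{-3/8}$ and $m=\log d$ work for all $s\ge d^{4/5}$.

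\begin{theorem}\label{thm:free}
Suppose Assumption~\ref{assm:asy} and \eqref{eq:tuning} hold. There is a sequence $k_d=o(s)$ such that, for every sequence of rules with
\begin{equation}\label{eq:post}
\E[\FDP(R(\y))\mid\y]\le\alpha+o_P(1),
\end{equation}
the output of Algorithm~\ref{alg:audit} satisfies
\[
d_{\rm TV}\big((\bb,\hat R),(\bb,R(\y))\big)\le\Pp(0<|R(\y)|<k_d)+o(1),
\]
where $d_{\rm TV}$ is the total variation distance between the laws. In particular, if sets of size less than $k_d$ are first replaced by $\emptyset$, then $\E|\hat R\cap\mathcal S|\ge\E|R(\y)\cap\mathcal S|-o(s)$.
\end{theorem}

The proof is in Appendix~\ref{app:free}. For a point mass, the theorem says that any rule whose FDP is asymptotically at most $\alpha$ can be made exactly valid at no cost. This applies to CSW-BH with cross-validated weights and $\ell$-test p-values whenever its FDP behaves in this way. For a general prior, let $\rho_j(\y)=\Pp(\beta_j=0\mid\y)$. The Bayes rule selects the largest set on which the average of $\rho_j$ is at most $\alpha$, and it satisfies \eqref{eq:post} by construction. Its audit keeps its asymptotic power, and controls the FDR however wrong the prior is.

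Neither (b) nor (c) can simply be dropped. In both of the following examples the prior is a point mass on a vector with no zero entries, so the Bayes rule selects everything.
\begin{itemize}[nosep]
\item If $\|\X\bb\|/\sigma\to0$, then (c) fails. A valid procedure selects anything with probability at most $\alpha+o(1)$.
\item If $\e_i^T\e_j=1/2$ for $i\ne j$ and every $\mu_j=1$, then $\Lambda=(d+1)/2$ and (b) fails. Here $\|\X\bb\|^2/\sigma^2\le2$, so by the Neyman--Pearson lemma that probability is at most $\Phi(\sqrt2+\Phi^{-1}(\alpha))<1$.
\end{itemize}

\subsection{Optimality among all procedures}
Let $\mathrm{Pow}^*(\sigma)$ be the supremum of $d^{-1}\E|R(\y)\cap\mathcal S|$ over rules that may depend on the prior and on $\sigma$, and whose FDR \emph{averaged over the prior} is at most $\alpha$. Every FDR-controlling procedure is such a rule, so $\mathrm{Pow}^*(\sigma)$ bounds the power of all of them.

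\begin{theorem}\label{thm:opt}
Let the $\beta_j$ be i.i.d.\ from a fixed law with finite second moment. Suppose that the eigenvalues of $\X^T\X$ lie in a fixed compact subset of $(0,\infty)$ and that $\nu/\log^2d\to\infty$. Fix $0<\sigma_-<\sigma_+$ and $\epsilon>0$. For every $\sigma\in[\sigma_-,\sigma_+]$ outside a set whose Lebesgue measure tends to zero, there is a rule whose audit satisfies
\[
d^{-1}\E|\hat R\cap\mathcal S|\ge\mathrm{Pow}^*(\sigma)-\epsilon .
\]
\end{theorem}

The proof is in Appendix~\ref{app:opt}. The rule selects a random number of the variables with the smallest $\rho_j$. It depends on the prior and the noise level, but by Theorem~\ref{thm:audit} its audit controls the FDR at every $(\bb,\sigma)$.

\section{Discussion}
Co-sufficient weights do not make BH valid, but the resamples behind them are enough for exact FDR control. Under the conditions of Section~\ref{sec:audit}, exact control has no asymptotic cost in power.

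Several limitations remain. Both procedures are randomized, and we report no simulations. When there are few discoveries, the pruning in Algorithm~\ref{alg:rbh} may lose power. The constants in Algorithm~\ref{alg:audit} are large, so its power guarantees are of asymptotic interest only, and the Bayes rule it audits may be hard to compute. We do not know whether the exceptional noise levels in Theorem~\ref{thm:opt} can be removed, or whether CSW-BH can fail with the LASSO-based weights.

\begin{thebibliography}{99}\small
\bibitem[Ahn et~al.(2022)]{ALM} T. Ahn, L. Lin and S. Mei. Near-optimal multiple testing in Bayesian linear models with finite-sample FDR control. arXiv:2211.02778, 2022.
\bibitem[Barber and Cand\`es(2015)]{BC} R. F. Barber and E. J. Cand\`es. Controlling the false discovery rate via knockoffs. \emph{Ann. Statist.} 43, 2015.
\bibitem[Barber and Samworth(2025)]{BS} R. F. Barber and R. J. Samworth. False discovery rate control with compound p-values. arXiv:2507.21465, 2025.
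\bibitem[Bellec and Zhang(2021)]{BZ} P. C. Bellec and C.-H. Zhang. Second-order Stein: SURE for SURE and other applications in high-dimensional inference. \emph{Ann. Statist.} 49, 2021.
\bibitem[Benjamini and Hochberg(1995)]{BH} Y. Benjamini and Y. Hochberg. Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{JRSS B} 57, 1995.
\bibitem[Benjamini and Yekutieli(2001)]{BY} Y. Benjamini and D. Yekutieli. The control of the false discovery rate in multiple testing under dependency. \emph{Ann. Statist.} 29, 2001.
\bibitem[Boucheron et~al.(2013)]{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem[Dobriban(2026)]{Dob} E. Dobriban. The Benjamini--Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests. arXiv:2607.12208, 2026.
\bibitem[Fithian and Lei(2022)]{FL} W. Fithian and L. Lei. Conditional calibration for false discovery rate control under dependence. \emph{Ann. Statist.} 50, 2022.
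\bibitem[Genovese and Wasserman(2002)]{GW} C. Genovese and L. Wasserman. Operating characteristics and extensions of the false discovery rate procedure. \emph{JRSS B} 64, 2002.
\bibitem[Ignatiadis et~al.(2026)]{IWR} N. Ignatiadis, R. Wang and A. Ramdas. Tiny but uniform improvements of adaptive BH procedures via compound e-values. arXiv:2603.21424, 2026.
\bibitem[Jin(2008)]{Jin} J. Jin. Proportion of non-zero normal means: universal oracle equivalences and uniformly consistent estimators. \emph{JRSS B} 70, 2008.
\bibitem[Jin and Cand\`es(2023)]{JC} Y. Jin and E. J. Cand\`es. Model-free selective inference under covariate shift via weighted conformal p-values. arXiv:2307.09291, 2023.
\bibitem[Lee and Ren(2024)]{LR} J. Lee and Z. Ren. Boosting e-BH via conditional calibration. arXiv:2404.17562, 2024.
\bibitem[Lei(2026)]{Lei} L. Lei. How much can Gaussian dependence inflate the Benjamini--Hochberg procedure's FDR? arXiv:2607.14812, 2026.
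\bibitem[Leiner et~al.(2021)]{Leiner} J. Leiner, B. Duan, L. Wasserman and A. Ramdas. Data fission: splitting a single data point. arXiv:2112.11079, 2021.
\bibitem[Luo et~al.(2024)]{LFL} Y. Luo, W. Fithian and L. Lei. Estimating the false discovery rate of variable selection. arXiv:2408.07231, 2024.
\bibitem[Marton(1986)]{Marton} K. Marton. A simple proof of the blowing-up lemma. \emph{IEEE Trans. Inform. Theory} 32, 1986.
\bibitem[M\"uller et~al.(2004)]{Mul} P. M\"uller, G. Parmigiani, C. Robert and J. Rousseau. Optimal sample size for multiple testing: the case of gene expression microarrays. \emph{JASA} 99, 2004.
\bibitem[Sengupta and Janson(2026)]{SJ} S. Sengupta and L. Janson. Co-sufficient weighting: leveraging sparsity for more powerful variable selection in the linear model. arXiv:2610.42122, 2026.
\bibitem[Storey et~al.(2004)]{STS} J. D. Storey, J. E. Taylor and D. Siegmund. Strong control, conservative point estimation and simultaneous conservative consistency of false discovery rates: a unified approach. \emph{JRSS B} 66, 2004.
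\bibitem[Sun and Cai(2007)]{SC} W. Sun and T. T. Cai. Oracle and adaptive compound decision rules for false discovery rate control. \emph{JASA} 102, 2007.
\bibitem[Wei(2026)]{Wei} Z. Wei. Uniform FDR consistency of the Benjamini--Hochberg procedure under Gaussian dependence. arXiv:2611.40273, 2026.
\bibitem[Xu and Ramdas(2023)]{XR} Z. Xu and A. Ramdas. More powerful multiple testing under dependence via randomization. arXiv:2305.11126, 2023.
\end{thebibliography}

\appendix
\section{Counter-example for CSW-BH: proof of Theorem~\ref{thm:worst}}\label{app:worst}

\paragraph{Upper bound.} This is the argument of \citet{BY}. If $j$ is one of $r$ rejections, then $p_j\le\alpha r\hat w_j$, so
\[
\frac1r\le\sum_{i=1}^{d-1}\frac{\I\{p_j\le\alpha i\hat w_j\}}{i(i+1)}+\frac{\I\{p_j\le\alpha d\hat w_j\}}d .
\]
By \eqref{eq:valid}, for $j\in\HO$ the right side has mean at most $\alpha\E\hat w_j\sum_{i\le d}1/i$. Now sum over $\HO$.

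\paragraph{Construction.} Fix $\eta\in(0,1/10)$ and put
\[
M=\frac{(1+\eta)^2}{(1-3\eta)\alpha},\qquad\delta=\frac\alpha{\log d},\qquad x_0=\frac{\log d}d,\qquad c_j=\frac{jM}d .
\]
The variables $q_j=2\Phi(-|\X_j^T\y|)$ are i.i.d.\ uniform. Let $N(x)=\#\{j:q_j\le x\}$. For a shift $b\in[0,M)$, define
\[
L=b+\sum_i(\log q_i+c_i)\,\I\{q_i\le\delta\},\qquad\A_j=\I\{L_{-j}+c_j\in[0,\eta)+M\mathbb Z\},
\]
where $L_{-j}$ omits the $j$th summand. Then $\A_j$ depends only on $\X_{-j}^T\y$.

For any response, every index with $q_j>\delta$ has $L_{-j}=L$. The $c_j$ are equally spaced modulo $M$, so at most $\eta d/M+1$ of these indices have $\A_j=1$. Resampling for $H_j$ changes neither $\A_j$ nor any $q_i$ with $i\ne j$. Thus, for every $B$,
\begin{equation}\label{eq:wlower}
\hat w_j\ge\frac{\A_j(\y)}{\eta d/M+2+N(\delta)} .
\end{equation}

\paragraph{A likely event.} Let $\mathcal G$ be the event that $|N(x)/(dx)-1|\le\eta^2$ for all $x\in[x_0,1]$, and that $p_j\le(1+\eta)q_j$ whenever $q_j\ge x_0$. It does not depend on $b$. We claim that $\Pp(\mathcal G)\to1$.

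The process $N(x)/(dx)$ is a martingale as $x$ decreases, with variance at most $1/\log d$ at $x_0$. Doob's inequality gives the first condition. For the second, put $\gamma=d^{-1/4}$. Since $\nu=d$, we have $\Pp(|\hat\sigma-1|>\gamma)\le2e^{-c\sqrt d}$ for an absolute $c>0$. If $|\hat\sigma-1|\le\gamma$ and $z=|\X_j^T\y|$, then writing a $t$ variable as a ratio gives
\[
p_j\le2\Phi(-(1-2\gamma)z)+2e^{-c\sqrt d}\le q_je^{2\gamma z(z+1)}+2e^{-c\sqrt d}.
\]
The last step uses that the Gaussian hazard rate is at most $z+1$ on $[0,z]$. If $q_j\ge x_0$, then $z\le\sqrt{2\log d}$, and the bound is $(1+o(1))q_j$ uniformly. This proves the claim.

\paragraph{Rejections.} Work on $\mathcal G$ with $d$ large. Since $N(\delta)\le2\alpha d/\log d$ and $\alpha d\to\infty$, the denominator in \eqref{eq:wlower} is at most $(1+\eta)\eta d/M$. Suppose that $L\equiv\log x\pmod M$ for some $x\in[ex_0,\delta]$. Every $j$ with $q_j\in(xe^{-\eta},x]$ has $L_{-j}+c_j=L-\log q_j$, and hence $\A_j=1$. The number $r$ of such indices satisfies
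\[
r\ge dx\{1-\eta^2-e^{-\eta}(1+\eta^2)\}\ge dx\,\eta(1-3\eta)>0 .
\]
Each of them has
\[
\alpha r\hat w_j\ge\frac{\alpha M(1-3\eta)}{1+\eta}\,x=(1+\eta)x\ge p_j .
\]
So CSW-BH makes a rejection, and its FDP is one.

For fixed $\y$, such an $x$ exists for a fraction $\min\{1,M^{-1}\log(\delta/(ex_0))\}$ of the shifts $b$. Moreover $\log(\delta/(ex_0))=(1+o(1))\log d$. By Fubini's theorem, some deterministic $b$ gives
\[
\FDR\ge(1-o(1))\min\{1,(1-3\eta)(1+\eta)^{-2}\alpha\log d\}.
\]
Letting $\eta\to0$ slowly completes the proof. \qed

\section{Proofs}
The Gaussian Poincar\'e, Gaussian concentration, bounded differences and Pinsker inequalities used below can be found in \citet{BLM}.

\subsection{Proof of Theorem~\ref{thm:noloss}}\label{app:noloss}
We first compare $\ty$ with $\y$, starting with $\lambda=0$. Both give $\Sj$ the same law. Let $\varrho=\|(\bm I-\bm P_{-j})\y\|$. Given $\Sj$, the vector $\ty$ is uniform on a sphere of radius $\varrho$ in dimension $\nu+1$, while $\y$ has density proportional to $\exp(\mu_j\e_j^T\y/\sigma)$ on that sphere. A coordinate of a uniform unit vector in $\mathbb R^{\nu+1}$ has mean zero and moment generating function at most $e^{t^2/(2\nu+2)}$. Since $\E\varrho^2=\sigma^2(\nu+1+\mu_j^2)$,
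\[
\mathrm{KL}(\ty\,\|\,\y)\le\frac{\mu_j^2\,\E\varrho^2}{2\sigma^2(\nu+1)}\le\frac{\mu_j^2(1+\mu_j^2)}2 .
\]
For any two laws and any event $E$,
\[
Q(E)\le\frac{\mathrm{KL}(Q\|P)+\log2}{\log(1/P(E))} .
\]
Taking $\lambda>0$ multiplies probabilities for $\ty$ by at most $1/(1-\lambda)$. By (a), it follows that
\begin{equation}\label{eq:contig}
\Pp(\y\in E_d)\to0\quad\Longrightarrow\quad d^{-1}\sum_j\Pp(\ty\in E_d)\to0 .
\end{equation}

Next, suppose that non-decreasing random functions satisfy $N_d(x)/d\to G(x)$ in probability for each $x>0$. The convergence is uniform on compact subsets of $(0,\infty)$. By (c), therefore,
\begin{equation}\label{eq:cross}
d^{-1}\max\{r\le d:N_d(r/d)\ge r\}\to x^*\quad\text{in probability}.
\end{equation}
By (b), this applies to $N_d(x)=\#\{i:p_i(\y)\le\alpha xd\,a_i(\y)\}$ and to $N_d(x)+1$. The corresponding two maxima, computed at $\ty$, bracket $r_j$. Also $\hat w_j=\A_j(\y)/D(\ty)$. So \eqref{eq:contig} shows that, for each $\epsilon>0$, all but $o_P(d)$ indices satisfy
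\[
|r_j/d-x^*|\le\epsilon\qquad\text{and}\qquad|d\hat w_j-\A_j(\y)|\le\epsilon\A_j(\y).
\]

By continuity of $G$, the set $\mathcal C$ differs in $o_P(d)$ indices from $\{j:p_j\le\alpha x^*\A_j(\y)\}$, which has size $x^*d+o_P(d)$. The same is true of $R^{\rm BH}$, by \eqref{eq:cross} applied to $\#\{j:p_j\le\alpha xd\hat w_j\}$.

Finally, suppose $U\le1-\epsilon$, and let $r=\lfloor(1-\epsilon/2)x^*d\rfloor$. All but $o_P(d)$ elements of $\mathcal C$ have $Ur_j\le r$. Hence $K\ge r$ with probability tending to one, and $|\mathcal C\setminus\hat R|=o_P(d)$. Let $\epsilon\to0$. \qed

\subsection{Proof of Theorem~\ref{thm:audit}}\label{app:audit}
In this subsection $C$ denotes an absolute constant that does not depend on $C_0$, and $\xi\sim\mathcal N(0,1)$. Put $t=\sqrt{\log m}$. From \eqref{eq:h},
\begin{equation}\label{eq:psi}
\psi(\mu):=\E h(\mu+\xi)=\int_{-1}^1(1-|v|)\cos(tv\mu)\,dv=\left(\frac{\sin(t\mu/2)}{t\mu/2}\right)^2 .
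\end{equation}
So $\psi(0)=1$ and $0\le\psi(\mu)\le\min\{1,4/(t\mu)^2\}$. We also have $|h|\le\sqrt m$ and $|h'|\le t\sqrt m$, and integration by parts in $v$ gives $|xh'(x)|\le(1+t^2/6)\sqrt m$. All three bounds are at most $m$.

The next lemma is the main step. It is in the spirit of the second-order Stein identities of \citet{BZ}, but it needs no regularity of the $f_j$. We identify the column space of $\X$ with $\mathbb R^d$.

\begin{lemma}\label{lem:main}
Let $\bm u\sim\mathcal N(\X\bb/\sigma,\bm I_d)$ and $Z_j=\e_j^T\bm u$. Let $k\ge1$ and $0<\tau\le2$, and let $f_j:\mathbb R^d\to[0,1/k]$ be measurable with $\sum_jf_j\le1$. Define
\[
\phi_j(\bm u)=\E_{\bm z}f_j(\bm u+\tau\bm z),\qquad\kappa_j(\bm u)=\E_\xi\phi_j(\bm u+(\xi-Z_j)\e_j),\qquad W=\sum_j\kappa_j,
\]
\[
V=\sum_j\kappa_jh(Z_j)-\sum_{j\in\HO}\phi_j-\sum_{j\notin\HO}\kappa_j\psi(\mu_j).
\]
Then
\[
\Pp\Big(|V|>\frac1{4m},\ W\le3m\Big)\le Cm^{11/2}\sqrt{\frac{\Lambda\log d}{\tau^2k}} .
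\]
\end{lemma}

\begin{proof}
Put $a=\sqrt{2\log d}$. The functions $\phi_j$ and $\kappa_j$ are smooth. For a unit vector $\bm v$,
\[
\bm v^T\nabla\phi_j=\tau^{-1}\E[f_j(\bm u+\tau\bm z)\,\bm v^T\bm z]\le\tau^{-1}\{a\phi_j+\E(\xi-a)_+\}\le\tau^{-1}(a\phi_j+1/d).
\]
Hence $\|\nabla\phi_j\|\le(a\phi_j+1/d)/\tau$. Averaging over $\xi$ gives $\|\nabla\kappa_j\|\le(a\kappa_j+1/d)/\tau$. Since $\sum_j\phi_j\le1$, on $\{W\le6m\}$ we obtain $\|\nabla W\|\le Cma/\tau$ and $\|\nabla V\|\le Cm^2a/\tau$.

Let $\chi:\mathbb R\to[0,1]$ be continuously differentiable, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, with $|\chi'|\le2$. Set
\[
g=\tanh(V)\,\chi(W/3m).
\]
Then $\|\nabla g\|\le L\,\I\{W\le6m\}$, where $L=Cm^2a/\tau$. By the definition of $\Lambda$,
\begin{equation}\label{eq:dir}
\sum_j(\e_j^T\nabla g)^2\le\Lambda L^2\,\I\{W\le6m\}.
\end{equation}

Let $\E_j$ denote expectation given $\bm u-Z_j\e_j$. Under it, $\kappa_j$ is constant and $Z_j\sim\mathcal N(\mu_j,1)$. So $\E_jh(Z_j)=\psi(\mu_j)$ for all $j$, and $\E_j\phi_j=\kappa_j$ for $j\in\HO$. Because
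\[
V=\sum_j\kappa_j\{h(Z_j)-\psi(\mu_j)\}+\sum_{j\in\HO}(\kappa_j-\phi_j),
\]
we get
\[
\E[gV]=\sum_j\E\big[\kappa_j\,\mathrm{Cov}_j(g,h(Z_j))\big]-\sum_{j\in\HO}\E\,\mathrm{Cov}_j(g,\phi_j).
\]

For the first sum, recall the Gaussian covariance identity
\[
\mathrm{Cov}(g_1(\xi),g_2(\xi))=\int_0^1\E\,g_1'(\xi)\,g_2'\big(r\xi+\sqrt{1-r^2}\,\xi'\big)\,dr,
\]
where $\xi'$ is an independent copy of $\xi$. It gives $|\mathrm{Cov}_j(g,h(Z_j))|\le m\E_j|\e_j^T\nabla g|$. Using $\sum_j\kappa_j^2\le W/k$ and \eqref{eq:dir}, the first sum is at most
\[
m\,\E\sum_j\kappa_j|\e_j^T\nabla g|\le mL\sqrt{6m\Lambda/k}.
\]

For the second sum, the Poincar\'e inequality gives $\mathrm{Var}_j(g)\le\E_j(\e_j^T\nabla g)^2$. Also $\sum_j\phi_j^2\le1/k$. By Cauchy--Schwarz and \eqref{eq:dir}, this sum has absolute value at most $L\sqrt{\Lambda/k}$.

Thus $\E[gV]\le Cm^{7/2}\sqrt{\Lambda\log d/(\tau^2k)}$. Finally, $gV\ge0$ everywhere, and $gV\ge1/(32m^2)$ on the event in the statement. Markov's inequality completes the proof.
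\end{proof}

For the audit, define
\[
F_k=\E\big[\FDP(R^\circ)\,\I\{|R^\circ|\ge k\}\mid\bb,\y\big],\qquad\Psi=\sum_{j\notin\HO}\psi(\mu_j).
\]

\begin{lemma}\label{lem:acc}
Let $C_0$ be large enough and $\nu\ge C_0m^7\log^2d$. For any fixed $\bb,\sigma$, with probability at least $1-1/m$, every $k\in\mathcal K$ with $\hat W_k\le m$ satisfies
\[
F_k-1/m\le\hat F_k\le F_k+\Psi/k+1/m .
\]
Moreover, $\Pp(\hat W_k>m)\le(|\mathcal S|/k+4)/m$ for each $k\in\mathcal K$.
\end{lemma}

\begin{proof}
Put $c=\hat\sigma/\sigma$ and $\gamma=C_0^{-1/4}/(m^3\log d)$. Since $\E(c^2-1)^2=2/\nu$,
\[
\Pp(|c-1|>\gamma)\le\frac2{\nu\gamma^2}\le\frac2{\sqrt{C_0}\,m}.
\]
Condition on a residual $(\bm I-\bm P)\y$ with $|c-1|\le\gamma$. The vector $\bm u=\bm P\y/\sigma$ is independent of the residual. Fix $k\in\mathcal K$, and use the notation of Lemma~\ref{lem:main} with $c\tau$ in place of $\tau$ and
\[
f_j(\bm u)=\E f_{jk}\Big(R\big((\bm I-\bm P)\y+\sigma(1+\tau^2)^{-1/2}\bm u\big)\Big).
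\]
Here the expectation is over the internal randomness of the rule. Then $F_k=\sum_{j\in\HO}\phi_j$ and $T_j=Z_j/c$. Given $\y$, the variables $f_{jk}(R_j)\in[0,1/k]$ are independent, with means
\[
\kappa_j^c=\E_\xi\phi_j(\bm u+(c\xi-Z_j)\e_j).
\]
Write $W^c=\sum_j\kappa_j^c$ and $F^c=\sum_j\kappa_j^ch(Z_j/c)$.

\emph{Error from estimating $\sigma$.} On $[-3\sqrt{\log d},3\sqrt{\log d}]$, the ratio of the densities of $\xi$ and $c\xi$ is within $C\gamma\log d$ of one. Each puts mass at most $2/d^2$ outside this interval. Therefore
\begin{equation}\label{eq:kc}
|\kappa_j^c-\kappa_j|\le C\gamma\log d\,\min\{\kappa_j,\kappa_j^c\}+\frac2{kd^2}.
\end{equation}
The bound on $xh'(x)$ gives $|h(Z_j/c)-h(Z_j)|\le m|\log c|\le2m\gamma$. So if $W^c\le2m$ and $C_0$ is large, then $W\le3m$ and
\[
\Big|F^c-\sum_j\kappa_jh(Z_j)\Big|\le Cm^2\gamma\log d+\frac mk\le\frac1{4m}.
\]

\emph{Error from resampling.} Given $\y$, the statistics $\hat W_k$ and $\hat F_k$ have means $W^c$ and $F^c$, and variances at most $W^c/k$ and $m^2W^c/k$. We apply Chebyshev's inequality in two cases. If $W^c>2m$, then $\hat W_k\le m$ has probability at most $2/(km)$. If $W^c\le2m$, then $|\hat F_k-F^c|>1/(2m)$ has probability at most $8m^5/k$.

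Combine these bounds with Lemma~\ref{lem:main} and the definition of $k_0$. Outside an event of probability $CC_0^{-1/2}m^{-1}\sqrt{k_0/k}$, the inequality $\hat W_k\le m$ implies
\[
\Big|\hat F_k-F_k-\sum_{j\notin\HO}\kappa_j\psi(\mu_j)\Big|\le\frac1m .
\]
The last sum lies in $[0,\Psi/k]$. The failure probabilities form a geometric series over $\mathcal K$, so the first claim holds for $C_0$ large.

For the second claim, $\E\kappa_j=\E\phi_j$ for $j\in\HO$. By \eqref{eq:kc}, the mean of $\hat W_k$ given the residual is at most
\[
|\mathcal S|/k+2\sum_{j\in\HO}\E\phi_j+1\le|\mathcal S|/k+3.
\]
Apply Markov's inequality and add $\Pp(|c-1|>\gamma)\le1/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:audit}]
The output is empty if the algorithm stops at its first step or if $m\le1/\alpha$. Otherwise, $R^\circ$ is independent of $(\hat k,g_{\hat k})$ given $\y$, so $\FDR=\E[g_{\hat k}F_{\hat k}]$. On the event of Lemma~\ref{lem:acc}, $g_kF_k\le\alpha-1/m$ for all $k\in\mathcal K$. Off that event, $g_kF_k\le1$. Hence $\FDR\le(\alpha-1/m)+1/m=\alpha$.
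\end{proof}

\subsection{Proof of Theorem~\ref{thm:free}}\label{app:free}
\paragraph{The jitter is undetectable.} Let $\y'=J(\y)$ be the response used for $R^\circ$. Given $\bb$ and the residual, $\bm P\y'$ is Gaussian with mean $(1+\tau^2)^{-1/2}\X\bb$ and variance $v\sigma^2$ in each of $d$ directions, where
\[
v=1+\frac{\tau^2(\hat\sigma^2/\sigma^2-1)}{1+\tau^2}\ge\frac12 .
\]
We have $v-1-\log v\le(v-1)^2$ and $1-(1+\tau^2)^{-1/2}\le\tau^2/2$. So, given $\bb$,
\[
\mathrm{KL}(\y'\,\|\,\y)\le\tau^4\big(\|\X\bb\|^2/(8\sigma^2)+d/\nu\big).
\]
Pinsker's inequality then gives
\begin{equation}\label{eq:tv}
d_{\rm TV}\big((\bb,\y'),(\bb,\y)\big)\le\Delta .
\end{equation}

By \eqref{eq:psi} and Assumption~\ref{assm:asy}(c) with $\eta_d=(\log m)^{-1/4}$, we have $\E\Psi=o(s)$. Let
\[
\epsilon_d=\max\{k_0/s,\ \E\Psi/s,\ 1/m,\ \Delta\}\to0,
\]
and let $k=k_d$ be the largest element of $\mathcal K$ not exceeding $s\sqrt{\epsilon_d}$. Then $k=o(s)$, while $\E\Psi/k$, $s/(km)$ and $s\Delta/k$ all tend to zero.

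\paragraph{$F_k$ is asymptotically at most $\alpha$.} Let $\bar F$ be $\hat F_k$ clipped to $[0,1]$. Lemma~\ref{lem:acc} gives $\E|F_k-\bar F|\to0$. Given $\y$, the statistic $\bar F$ is independent of $\bb$. Therefore
\begin{equation}\label{eq:conc}
\E\big|F_k-\E[F_k\mid\y]\big|\le2\,\E|F_k-\bar F|\to0 .
\end{equation}

Regard $\bm\rho=(\rho_j)$ as a fixed function on $\mathbb R^n$, and let $\bm\iota$ be the indicator vector of $\HO$. Then $\E[\bm\iota\mid\y,\y']=\bm\rho(\y)$. Also $\|\bm\iota-\bm\rho(\bm v)\|^2\le\|\bm\iota-\bm\rho(\bm v)\|_1\le2s$ for every $\bm v$. By orthogonality and \eqref{eq:tv},
\[
\E\|\bm\rho(\y)-\bm\rho(\y')\|^2=\E\|\bm\iota-\bm\rho(\y')\|^2-\E\|\bm\iota-\bm\rho(\y)\|^2\le2s\Delta .
\]

Let $Q(\bm v)=\E[\FDP(R(\y))\mid\y=\bm v]$. Since $\sum_jf_{jk}^2\le1/k$, Cauchy--Schwarz gives
\[
\E[F_k\mid\y]=\E\Big[\sum_j\rho_j(\y)f_{jk}(R^\circ)\,\Big|\,\y\Big]\le\E\Big[Q(\y')+k^{-1/2}\|\bm\rho(\y)-\bm\rho(\y')\|\,\Big|\,\y\Big].
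\]
By Jensen's inequality, \eqref{eq:tv} and \eqref{eq:post},
\[
\E\big(\E[F_k\mid\y]-\alpha\big)_+\le\E(Q(\y)-\alpha)_++\Delta+\sqrt{2s\Delta/k}\to0 .
\]
Together with \eqref{eq:conc}, this shows that $F_k\le\alpha+o_P(1)$. By Lemma~\ref{lem:acc}, $\Pp(\hat W_k\le m)\to1$ and $\hat F_k\le\alpha+o_P(1)$. Hence $\E g_k\to1$.

\paragraph{Conclusion.} Let $\pi_l=\Pp(|R^\circ|\ge l\mid\y)$. The Dvoretzky--Kiefer--Wolfowitz inequality gives $\E\sup_l|\hat\pi_l-\pi_l|=O(d^{-1/2})$. By the choice of $\hat k$,
\[
\Pp(\hat R\ne R^\circ)=\E[\pi_1-g_{\hat k}\pi_{\hat k}]\le\E[\pi_1-g_k\pi_k]+o(1)\le\Pp(0<|R^\circ|<k)+o(1).
\]
Two applications of \eqref{eq:tv} give the total variation bound. For the last statement, discarding small sets preserves \eqref{eq:post} and loses at most $k_d$ discoveries, and $|\hat R\cap\mathcal S|\le s$. \qed

\subsection{Proof of Theorem~\ref{thm:opt}}\label{app:opt}
For $t\in[0,1]$, define
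\[
\mathrm{gain}(R,\bb)=\frac1d\sum_{j\in R}(t-\I\{\beta_j=0\}),\qquad G_t(\y)=\frac1d\sum_j(t-\rho_j(\y))_+,\qquad\Gamma_t(\sigma)=\E G_t(\y).
\]
The rule $R_t=\{j:\rho_j<t\}$ has posterior expected gain $G_t(\y)$, and no rule has more. So $\Gamma_t(\sigma)\in[0,1]$ is the largest expected gain at noise level $\sigma$. It is non-increasing in $\sigma$, since noise can be added.

The next lemma says that a gain achieved with non-vanishing probability can be achieved on average at a slightly lower noise level. It uses the blowing-up method of information theory \citep[see][]{Marton}.

\begin{lemma}\label{lem:blow}
Fix $t\in[0,1]$, $\delta\in(0,\sigma_-)$ and $\epsilon>0$. Uniformly over $\sigma\in[\sigma_-,\sigma_+]$,
\[
\Pp\big(G_t(\y)>\Gamma_t(\sigma-\delta)+5\epsilon\big)\to0 .
\]
\end{lemma}

\begin{proof}
Write $\gamma=\Gamma_t(\sigma-\delta)$, and suppose the probability is at least $c>0$ along a subsequence. Gains are at most one, so
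\[
\Pp\big(\mathrm{gain}(R_t(\y),\bb)>\gamma+4\epsilon\big)\ge c\epsilon .
\]
Put $\sigma_1=\sigma-\delta/2$ and $\tau_1^2=\sigma^2-\sigma_1^2$. Write $\y=\y_1+\tau_1\bm z$ and $\y_1=\X\bb+\sigma_1\bm\xi$, with $\bm z,\bm\xi$ independent standard Gaussian vectors. Let
\[
q_x(\bb,\bm\xi)=\Pp_{\bm z}\big(\mathrm{gain}(R_t(\y_1+\tau_1\bm z),\bb)>x\big).
\]

Because $\E\beta_1^2<\infty$, we have $\E\max_{|I|\le d^{2/3}}\|\bb_I\|^2=o(d)$. So there is a set $\mathcal T$, of probability tending to one, on which this maximum is uniformly $o(d)$. For large $d$, the set
\[
\mathcal B=\{(\bb,\bm\xi):\bb\in\mathcal T,\ q_{\gamma+4\epsilon}(\bb,\bm\xi)\ge c\epsilon/2\}
\]
has probability at least $c\epsilon/3$. The vectors $\bb'$ whose section of $\mathcal B$ has Gaussian measure at least $c\epsilon/6$ then have probability at least $c\epsilon/6$.

By the bounded differences inequality, with probability tending to one, $\bb$ lies in $\mathcal T$ and differs from such a $\bb'$ in at most $d^{2/3}$ coordinates. By Gaussian concentration, with probability tending to one, $\bm\xi$ is within distance $d^{1/3}$ of some $\bm\xi'$ with $(\bb',\bm\xi')\in\mathcal B$. The two corresponding values of $\y_1$ are then at squared distance $o(d)$, and the gains of any set under $\bb$ and $\bb'$ differ by at most $d^{-1/3}$. Cauchy--Schwarz gives $\Pp(\bm z+\bm v\in E)\ge e^{-\|\bm v\|^2}\Pp(\bm z\in E)^2$ for any $\bm v$ and $E$. Hence, for a deterministic sequence $b_d=o(d)$,
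\begin{equation}\label{eq:q}
\Pp\big(q_{\gamma+3\epsilon}(\bb,\bm\xi)\ge e^{-b_d}\big)\to1 .
\end{equation}

Now consider an observation with noise level $\sigma-\delta$. By adding and subtracting Gaussian noise, split it into $\y_1$ and $\y_2$, independent given $\bb$, with noise levels $\sigma_1$ and $\sigma_2$. Here $\sigma_2^{-2}=(\sigma-\delta)^{-2}-\sigma_1^{-2}$, so $\sigma_2$ is bounded. Draw $\lceil de^{b_d}\rceil$ independent sets $R_t(\y_1+\tau_1\bm z_i)$. By \eqref{eq:q}, with probability tending to one, at least one of them has gain above $\gamma+3\epsilon$.

Score each of these sets $R$ by
\[
\frac1d\sum_{j\in R}\{t-h(\e_j^T\y_2/\sigma_2)\},
\]
where $m$ in \eqref{eq:h} is a large constant. Given $\bb$ and the sets, the mean of a score is at most the gain. It falls short of the gain by at most $d^{-1}\sum_{j\in\mathcal S}\psi(\sigma\mu_j/\sigma_2)$. Since $|\sigma\mu_j|$ is at least a constant times $|\beta_j|$, the bound after \eqref{eq:psi} and the law of large numbers make this at most $\epsilon/2$, with probability tending to one, when $m$ is large.

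Each score is a Lipschitz function of the standardized noise in $\y_2$, with constant $m\sqrt{\Lambda/d}$. There are only $e^{o(d)}$ sets. By Gaussian concentration and a union bound, all scores are within $\epsilon/2$ of their means with probability tending to one. The set with the highest score then has gain above $\gamma+\epsilon$. This is a rule at noise level $\sigma-\delta$ with expected gain at least $\gamma+\epsilon-o(1)$, which contradicts the definition of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
By Lemma~\ref{lem:blow}, uniformly in $\sigma$,
\[
\E|G_t-\Gamma_t(\sigma)|=2\,\E(G_t-\Gamma_t(\sigma))_+\le2\{\Gamma_t(\sigma-\delta)-\Gamma_t(\sigma)\}+o(1).
\]
The difference in braces has integral at most $\delta$ over $[\sigma_-,\sigma_+]$, and $\delta$ is arbitrary. Both $G_t$ and $\Gamma_t$ are $1$-Lipschitz in $t$. So, using a finite grid of values of $t$, the quantity $\omega(\y)=\sup_t|G_t(\y)-\Gamma_t(\sigma)|$ satisfies
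\[
\int_{\sigma_-}^{\sigma_+}\E\omega(\y)\,d\sigma\to0 .
\]
Hence $\E\omega\to0$ uniformly over $\sigma$ outside a set of vanishing measure. It suffices to treat an arbitrary sequence of such $\sigma$.

Let $R^*$ be a rule with prior-averaged FDR at most $\alpha$ and power at least $\mathrm{Pow}^*(\sigma)-o(1)$. Simulate an independent response $\y^*$ from the Bayesian model. Set $K=|R^*(\y^*)|$ if this is at least $\epsilon d/2$, and $K=0$ otherwise. Let $R(\y)$ select the $K$ variables with the smallest $\rho_j(\y)$. The sum of those $K$ values, divided by $d$, is
\[
L_K(\y)=\max_{t\in[0,1]}\{tK/d-G_t(\y)\}.
\]
Therefore $|L_K(\y)-L_K(\y^*)|\le\omega(\y)+\omega(\y^*)$. Every set of size $K$, including $R^*(\y^*)$ when $K>0$, has $\sum_j\rho_j(\y^*)\ge dL_K(\y^*)$. It follows that
\begin{align*}
\E[\FDP(R(\y))\mid\y]&\le\E\Big[\frac{dL_K(\y^*)}K;\,K>0\Big]+\frac{2(\omega(\y)+\E\omega)}\epsilon\le\alpha+o_P(1),\\
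d^{-1}\E|R(\y)\cap\mathcal S|&\ge\E[K/d-L_K(\y^*)]-2\E\omega\ge\mathrm{Pow}^*(\sigma)-\epsilon/2-o(1).
\end{align*}
Assumption~\ref{assm:asy} holds with $s=d$, because $\Lambda=O(1)$, $\E\|\X\bb\|=O(\sqrt d)$, and $|\mu_j|$ is at least a constant times $|\beta_j|$. The rule $R$ never returns a non-empty set of size less than $\epsilon d/2$. By Theorem~\ref{thm:free}, its audit loses only $o(1)$ further power.
\end{proof}

\end{document}
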